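\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\prt}{\partial}
\newcommand{\bprt}{\bar{\partial}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbK}{\mathbb{K}}
\newcommand{\mbP}{\mathbb{P}}
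\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbT}{\mathbb{T}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcY}{\mathcal{Y}}

\title{K-stability of log Fano hypersurface arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit numerical criterion for the K-semistability of a log Fano pair $(\mbP^n,\Delta)$, where $n\le 5$ and the components of $\Delta$ are arbitrary smooth hypersurfaces with smooth intersections. For simple normal crossing boundaries, this determines the rational cone angles for which a conical K\"ahler--Einstein metric of positive curvature exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties are defined over $\mbC$. A \textit{log Fano pair} is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\mbQ$-divisor, such that $-(K_X+\Delta)$ is ample. Such a pair carries a (weak conical) K\"ahler--Einstein metric exactly when it is K-polystable \cite[Theorem~1.6]{LXZ22}. For $X=\mbP^1$, the existence of the metric is decided by linear inequalities in the coefficients of $\Delta$ \cite{Tro91,LT92}. We ask for a criterion of the same kind on $\mbP^n$ with $n\ge2$.

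Let $D_j=(f_j=0)\subset\mbP^n$ be finitely many distinct hypersurfaces of degrees $d_j$, and let $\Delta=\sum_j c_jD_j\neq0$ with $c_j\in\mbQ_{>0}$. We say that $\Delta$ is \textit{clean} if the scheme $D_J\coloneqq\bigcap_{j\in J}D_j$ is smooth or empty for every nonempty set $J$ of indices. Simple normal crossing divisors and arbitrary hyperplane arrangements are clean. So is a union of smooth plane curves that meet pairwise transversally, with any number of them through a point. We set
\[
r\coloneqq n+1-\sum_jc_jd_j,\qquad \eta\coloneqq\frac{r}{n+1}.
\]
Call a linear space $W$ of forms of one degree $d$ a \textit{flat} if it is spanned by some of the $f_j$ and $1\le\dim W\le n-1$. For a flat $W$ and a point $p\in\mbP^n$, consider the inequalities
\begin{align}
\sum_{f_j\in W}c_j&\le\left(1-\frac{\eta}{d}\right)\dim W,\label{eq:A}\\
\sum_{D_j\ni p}c_j&\le n(1-\eta).\label{eq:B}
\end{align}
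They amount to finitely many linear conditions on the $c_j$, and they are necessary for K-semistability (Lemma~\ref{lem:necessary}). The known cases, which we recall next, suggest that they are also sufficient.

\begin{Conj}\label{conj:main}
A log Fano pair $(\mbP^n,\Delta)$ with clean boundary is K-semistable if and only if \eqref{eq:A} and \eqref{eq:B} hold for all flats and all points.
\end{Conj}

For linear boundaries the answer is complete.

\begin{Thm}[{\cite{Fuj21}}]
Conjecture~\ref{conj:main} holds if every $D_j$ is a hyperplane.
\end{Thm}

The K-polystable hyperplane arrangements are also classified in \cite{Fuj21}.

Suppose next that $\Delta$ has one component $D$. The plane conic is treated in \cite{LS14}, and plane curves of higher degree in \cite{ADL24}. If $D$ is Fano and equality holds in \eqref{eq:A}, then a degeneration to the cone over $D$ shows that the pair is K-semistable if and only if $D$ is (see \cite{ZZ22}). So Conjecture~\ref{conj:main} contains the K-semistability of smooth Fano hypersurfaces. We refer to \cite[Problem~6]{XZ26} for that problem and to \cite{LX26} for recent progress on it. General Fano complete intersections are treated in \cite{CDG26}.

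For boundaries with several components that are not all linear, Loginov and Zhou \cite{LZ23} computed the K-semistable coefficients for some configurations of low degree, including two conics and a conic with a line. Our main result allows any number of components, of any degrees, with no generality hypothesis.

\begin{Thm}\label{thm:main}
Let $(\mbP^n,\Delta)$ be a log Fano pair with clean boundary. Assume that
\begin{equation}\label{eq:range}
n\le5\qquad\text{or}\qquad r<\frac{4(n+1)}{n+3}.
\end{equation}
\begin{enumerate}
\item The pair is K-semistable if and only if \eqref{eq:A} and \eqref{eq:B} hold for all flats and all points.
\item Suppose that $\Delta$ has a component of degree at least $3$, or two components of degree $2$. Then the following are equivalent: the pair is K-polystable; it is K-stable; all the inequalities \eqref{eq:A} and \eqref{eq:B} hold strictly.
\end{enumerate}
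\end{Thm}

\begin{Cor}\label{cor:snc}
Let $(\mbP^n,\Delta)$ be a log Fano pair with simple normal crossing boundary that satisfies \eqref{eq:range}. It is K-semistable if and only if
\begin{equation}\label{eq:T}
nd_jc_j-\sum_{i\neq j}d_ic_i\le(n+1)(d_j-1)\qquad\text{for all }j.
\end{equation}
If some $d_j\ge2$, then it has a K\"ahler--Einstein metric if and only if all the inequalities \eqref{eq:T} hold strictly.
\end{Cor}

Thus Conjecture~\ref{conj:main} is true in dimension at most $5$. For $n\ge6$ we prove it only in the range \eqref{eq:range}, which includes all pairs with $r\le3$.

The proof starts from the optimal degeneration of a K-unstable pair, provided by \cite{BLZ22,LXZ22}. Optimal destabilizing centers of minimal dimension were studied in \cite{Zhu21}, and minimizing centers on hypersurfaces are analyzed by other means in \cite{LX26}. Here we use the constant vector fields on the affine cone over $\mbP^n$. Moving a valuation along such a field lowers its log discrepancy at least as fast as its normalized expected vanishing order (Proposition~\ref{prop:flow}). The fields also induce locally nilpotent derivations of the degenerate cone. Optimality forces that cone to split off an affine space whose coordinates are equations of boundary components, and this contradicts \eqref{eq:A}. Our estimates use bases compatible with two filtrations, as in \cite{AZ22}.

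The paper is organized as follows. In \S\ref{sec:prelim} we collect facts on clean arrangements, K-stability and valuations, and we introduce the flow of a valuation. In \S\ref{sec:ss} we prove the criterion for K-semistability. In \S\ref{sec:ps} we pass to K-polystability and finish the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:snc}. Examples are listed in \S\ref{sec:table}.

\section{Preliminaries}\label{sec:prelim}

We write $P=\mbC[x_0,\dots,x_n]=\bigoplus_mP_m$ and $\mbK=\Frac P$. Let $V$ be the space of constant vector fields, that is, the $\mbC$-span of the $\prt/\prt x_i$. Note that $0<\eta<1$ for the pairs under consideration.

\subsection{Clean arrangements}

\begin{Lem}\label{lem:clean}
Let $\Delta$ be clean, let $D_J$ have positive dimension at a point $q$, and let $\emptyset\ne I\subset J$. The polynomials $f_i$, $i\in I$, are linearly independent if and only if their differentials at $q$ are. In that case $|I|\le n-1$, and $D_I$ is a smooth irreducible complete intersection of codimension $|I|$.
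\end{Lem}

\begin{proof}
Suppose that the differentials are independent. Then so are the polynomials. We have $|I|\le n-1$ because the differentials annihilate $T_qD_J$. An intersection of at most $n-1$ hypersurfaces is connected. Hence the smooth scheme $D_I$ is irreducible, and it has codimension $|I|$ at $q$.

Conversely, let $I$ be a minimal set with dependent differentials. Take $j\in I$ and put $I'=I\setminus\{j\}$. The smooth schemes $D_I\subset D_{I'}$ have the same tangent space at $q$, so $f_j$ vanishes on the irreducible complete intersection $D_{I'}$. Thus $f_j=\sum_{i\in I'}a_if_i$ with homogeneous $a_i$. By minimality $a_i(q)\ne0$ for all $i$, so $d_j\ge d_i$. Since $j\in I$ was arbitrary, all these degrees are equal and the $a_i$ are constants.
\end{proof}

\subsection{K-stability and optimal degenerations}

For a prime divisor $F$ over $\mbP^n$, let $A_\Delta(F)$ be its log discrepancy with respect to $(\mbP^n,\Delta)$, and let $S(F)$ be the expected vanishing order of $\mcO(1)$ along $F$. We have
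\[
\delta(\mbP^n,\Delta)=\inf_F\frac{A_\Delta(F)}{rS(F)}>0.
\]
The next two theorems hold for all log Fano pairs. We state them for $(\mbP^n,\Delta)$, allowing $\Delta=0$. See also \cite{Xu25}.

\begin{Thm}[{\cite{Fuj19,Li17,BJ20,BX19,LXZ22}}]\label{thm:valuative}
The pair is K-semistable if and only if $A_\Delta(F)\ge rS(F)$ for all $F$. It is K-stable if and only if this inequality is always strict. It is K-polystable if and only if it is K-semistable and every $F$ giving equality is induced by a $\mbG_m$-action on the pair.
\end{Thm}

\begin{Thm}[{\cite[Theorem~1.2]{LXZ22}, \cite{BLZ22}}]\label{thm:optimal}
If $\delta(\mbP^n,\Delta)<1$, then the infimum is attained by a prime divisor. For any such divisor, the Rees algebra of the induced filtration on the anticanonical ring is finitely generated and defines a special test configuration. In particular, its central fiber is an anticanonically polarized log Fano pair.
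\end{Thm}

\subsection{Homogeneous valuations}

Let $K$ be a function field of transcendence degree $N$ over $\mbC$. We consider valuations $v\colon K^*\to\mbQ$, trivial on $\mbC$, such that $\gr_vK$ has transcendence degree $N$. By Zariski's theorem, these are the trivial valuation and the positive rational multiples of divisorial valuations. The class is preserved under extension and restriction along finite field extensions. We denote the initial form of $g$ by $\bar g$. A \textit{frame} for $v$ is a tuple $u=(u_1,\dots,u_N)$ in $K^*$ whose initial forms are algebraically independent.

For a nonzero derivation $\xi$ of $K$, we set
\[
\wt_v(\xi)\coloneqq\min_{g\in K^*}\bigl(v(\xi g)-v(g)\bigr).
\]
The minimum exists because a rational vector field has a pole of finite order along a divisor. The following is standard (cf.\ \cite{Tem16}).

\begin{Lem}\label{lem:frame}
Let $u$ be a frame for $v$.
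\begin{enumerate}
\item We have $\wt_v(\xi)=\min_iv(\xi u_i/u_i)$.
\item For a rational top form $\omega=h\,\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_N}{u_N}$, the number $v(\omega)\coloneqq v(h)$ does not depend on $u$. If $v=\ord_F$, it is one more than the order of $\omega$ along $F$.
\end{enumerate}
In particular, $\wt_v(\xi)$ and $v(\omega)$ are unchanged by a finite extension of $(K,v)$.
\end{Lem}

\begin{proof}
The derivation $\xi$ induces a nonzero derivation of $\gr_vK$ of weight $\wt_v(\xi)$. In characteristic zero it cannot annihilate a transcendence basis. This proves (1).

Let $u'$ be another frame. By (1), the matrix $(\prt\log u'_j/\prt\log u_i)$ and its inverse have entries of nonnegative value, so its determinant has value $0$. For $v=\ord_F$, take the frame formed by a uniformizer and lifts of a transcendence basis of $\mbC(F)$.
\end{proof}

\begin{Def}
A \textit{homogeneous valuation} is a valuation $v$ of $\mbK$ in the above class that is invariant under scaling of the variables. We set
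\[
\mu(v)\coloneqq\min_{0\ne\ell\in P_1}v(\ell),\qquad A(v)\coloneqq v(dx_0\wedge\dots\wedge dx_n),
\]
\[
E(v)\coloneqq\lim_{m\to\infty}\frac{n+1}{m\dim P_m}\,\max_{\{g_i\}}\sum_iv(g_i),
\]
where $\{g_i\}$ runs over the bases of $P_m$.
\end{Def}

The maximum is attained by any basis compatible with the filtration defined by $v$. Let $v^\flat$ be the restriction of $v$ to $\mbC(\mbP^n)$. It is trivial or a multiple of a divisorial valuation. For $g\in P_m$, viewed as a section of $\mcO(m)$, we have $v(g)=v^\flat(g)+m\mu(v)$. A frame for $v^\flat$ together with a linear form of value $\mu(v)$ is a frame for $v$. It follows that
\begin{equation}\label{eq:shift}
A(v)=A_{\mbP^n}(v^\flat)+(n+1)\mu(v),\qquad E(v)=(n+1)\bigl(S(v^\flat)+\mu(v)\bigr).
\end{equation}
We identify a divisorial valuation over $\mbP^n$ with its homogeneous extension having $\mu=0$.

We repeatedly use the limit
\begin{equation}\label{eq:count}
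\lim_{m\to\infty}\frac{n+1}{m\dim P_m}\sum_{a\ge1}\dim P_{m-ad}=\frac1d.
\end{equation}
If a graded ring $B[T]$ has the Hilbert function of $P$ and $\deg T=d$, this says that the normalized average exponent of $T$ is $1/d$. For example, let $Z\subset\mbP^n$ be an integral complete intersection of type $(e_1,\dots,e_k)$ with ideal $I$. The powers of $I$ are primary, so $\gr_{\ord_Z}P=(P/I)[T_1,\dots,T_k]$. Hence
\begin{equation}\label{eq:ci}
A(\ord_Z)=k,\qquad E(\ord_Z)=\sum_{i=1}^k\frac1{e_i}.
\end{equation}

\begin{Lem}\label{lem:necessary}
Let $(\mbP^n,\Delta)$ be a log Fano pair with clean boundary. If it is K-semistable, then \eqref{eq:A} and \eqref{eq:B} hold. If it is K-stable, then they hold strictly.
\end{Lem}

\begin{proof}
We have $rS=\eta E$. By Lemma~\ref{lem:clean}, the zero locus $Z$ of a flat $W$ is a smooth irreducible complete intersection of codimension $\dim W$. Apply Theorem~\ref{thm:valuative} and \eqref{eq:ci} to $\ord_Z$ and to $\ord_p$.
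\end{proof}

\subsection{The flow of a valuation along a constant vector field}

The construction below is the familiar enlargement of a disc in the theory of valuations on a polynomial ring in one variable (cf.\ \cite{Mac36}). We need its effect on $A$ and $E$.

\begin{Prop}\label{prop:flow}
Let $v$ be a homogeneous valuation, let $0\ne\prt\in V$, and put $a=-\wt_v(\prt)$. For a rational number $\sigma\le a$, the formula
\[
v'(g)\coloneqq\min_{i\ge0}\bigl(v(\prt^ig)+i\sigma\bigr)\qquad(g\in P)
\]
defines a homogeneous valuation, and
\[
A(v')=A(v)-(a-\sigma),\qquad E(v')\ge E(v)-(a-\sigma).
\]
\end{Prop}

We call $v'$ the \textit{flow of $v$ along $\prt$ to level $\sigma$}.

\begin{proof}
Choose coordinates with $\prt=\prt/\prt y$, where $y=x_0$, and put $L=\mbC(x_1,\dots,x_n)$. Extend $v$ to $\overline L(y)$. There is $g\in P$ with $v(\prt g/g)=-a$. Since $\prt g/g$ is the sum of $1/(y-\alpha)$ over the roots $\alpha\in\overline L$ of $g$, some root satisfies $v(y-\alpha)\ge a$. Put $L'=L(\alpha)$.

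By Lemma~\ref{lem:frame}, the weight of $\prt$ on $L'(y)$ is still $-a$. Hence $v(y-\alpha)=a$. The induced derivation of $\gr_vL'(y)$ annihilates $\gr_vL'$ and sends $\overline{y-\alpha}$ to $1$. So $\overline{y-\alpha}$ is transcendental over $\gr_vL'$. For $g=\sum_ih_i(y-\alpha)^i$ with $h_i\in L'$, we therefore get
\[
v(g)=\min_i\bigl(v(h_i)+ia\bigr),\qquad\text{and then}\qquad v'(g)=\min_i\bigl(v(h_i)+i\sigma\bigr).
\]
Thus $v'$ is a valuation. It is invariant under scaling by its definition.

Let $u_1,\dots,u_n$ be a frame for $v$ on $L'$. Then $(y-\alpha,u_1,\dots,u_n)$ is a frame for both $v$ and $v'$, and
\[
dx_0\wedge\dots\wedge dx_n=h\,d(y-\alpha)\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}
\]
with $h\in L'$. This gives $A(v)=v(h)+a$ and $A(v')=v(h)+\sigma$.

Finally, $v'(g)\ge v(g)-(a-\sigma)\deg_yg$. Choose a basis of $P_m$ compatible both with $v$ and with the filtration by $\deg_y$ (see \cite[Lemma~3.1]{AZ22}). The average of $\deg_y$ over this basis is $m/(n+1)$, and the bound on $E(v')$ follows.
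\end{proof}

\section{Proof of K-semistability}\label{sec:ss}

In this section we establish the sufficiency of the numerical conditions.

\begin{Thm}\label{thm:ss}
Let $(\mbP^n,\Delta)$ be a log Fano pair with clean boundary that satisfies \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:range}. Then it is K-semistable.
\end{Thm}

We assume that $\delta\coloneqq\delta(\mbP^n,\Delta)<1$ and derive a contradiction. Condition \eqref{eq:range} is not used before \S\ref{sec:last}. Set
\[
\varepsilon\coloneqq\delta\eta\in(0,\eta),\qquad\tau\coloneqq r-(n+1)\varepsilon>0.
\]
For a homogeneous valuation $v$, define
\[
\beta(v)\coloneqq A(v)-\sum_jc_jv(f_j)-\varepsilon E(v)-\tau\mu(v).
\]
By \eqref{eq:shift},
\begin{equation}\label{eq:beta}
\beta(v)=A_\Delta(v^\flat)-\delta rS(v^\flat)\ge0.
\end{equation}
Among the prime divisors computing $\delta$, fix one whose center $Z\subset\mbP^n$ has the least dimension. Let $w$ be its valuation. Then $w$ takes integer values and $\mu(w)=\beta(w)=0$.

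Below, $t$ denotes a sufficiently small positive rational number. Each argument imposes only finitely many conditions on it.

\subsection{The degenerate cone}

Let
\[
\mcR\coloneqq\bigoplus_{\lambda\in\mbZ}z^{-\lambda}\{g\in P\mid w(g)\ge\lambda\}\subset P[z^{\pm1}],\qquad R\coloneqq\mcR/(z)=\gr_wP.
\]
We set $\mcY=\Spec\mcR$ and $Y=\Spec R$. Both rings are bigraded by degree and by weight $\lambda$, so $\mbT=\mbG_m^2$ acts on $\mcY$ and on $Y$. The weight zero part $R^0\subset R$ is the homogeneous coordinate ring of $Z$. For a form $g$, we write $\tilde g=z^{-w(g)}g\in\mcR$. Its image in $R$ is $\bar g$.

\begin{Lem}\label{lem:normal}
The ring $R$ is a finitely generated normal domain of dimension $n+1$. The form $\omega\coloneqq z^{-A(w)}dx_0\wedge\dots\wedge dx_n\wedge dz$ has neither zeros nor poles in codimension one on $\mcY$.
\end{Lem}

\begin{proof}
The ring $\mcR$ is a normal domain. It is finitely generated because a Veronese subring is, by Theorem~\ref{thm:optimal}. The valuation $\ord_Y$ is given by $\sum g_iz^i\mapsto\min_i(w(g_i)+i)$. A frame for $w$ together with $z$ is a frame for it. By Lemma~\ref{lem:frame}, $\omega$ has order $0$ along $Y$, and it is clearly a generator away from $Y$.

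Let $\Delta_\mcY=\sum c_j\operatorname{div}(\tilde f_j)$. For sufficiently divisible $q$, let $(\mcY',\Delta_{\mcY'}+Y')$ be the quotient of $(\mcY,\Delta_\mcY+Y)$ by the $q$-th roots of unity, acting through the degree. The action is free wherever an element of degree $1$ does not vanish. Hence $\mcY\to\mcY'$ is \'etale in codimension one. The pair $(Y',\Delta_{\mcY'}|_{Y'})$ is the affine cone over the log Fano central fiber in Theorem~\ref{thm:optimal}, so it is klt by \cite[Lemma~3.1]{Kol13}. By inversion of adjunction, $(\mcY',\Delta_{\mcY'}+Y')$ is plt near $Y'$. Hence $(\mcY,\Delta_\mcY+Y)$ is plt near $Y$, and $Y$ is normal \cite[5.20, 5.50, 5.51]{KM98}.
\end{proof}

\begin{Lem}\label{lem:twist}
Let $G\subset Y$ be a $\mbT$-invariant prime divisor. There are homogeneous valuations $w_t$ with the following properties.
\begin{enumerate}
\item $w_t\ge w$ on $P$. For a form $g$ with $t\ord_G\bar g<1$, we have $w_t(g)=w(g)+t\ord_G\bar g$.
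\item $A(w_t)=A(w)+t$.
\item If $\ord_G\bar\ell\ge1$ for some linear form $\ell$, then $E(w_t)\ge E(w)+t$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:normal}, the local ring $\mcO_{\mcY,G}$ is regular of dimension $2$. It has parameters $z,\gamma$ with $\gamma\in\mcR$ bihomogeneous. Let $\tilde w_t$ be the monomial valuation with values $1$ on $z$ and $t$ on $\gamma$, and let $w_t$ be its restriction to $\mbK$. Since $\tilde w_t$ is $\mbT$-invariant, it is given by $\sum g_iz^i\mapsto\min_i(w_t(g_i)+i)$, and $w_t$ is homogeneous.

We have $w_t(g)=w(g)+\tilde w_t(\tilde g)$, which gives (1). Since $\tilde w_t(\omega)=1+t$, we get
\[
A(w_t)+1=\tilde w_t(dx_0\wedge\dots\wedge dx_n\wedge dz)=A(w)+1+t.
\]
This is (2). For (3), choose a basis of $P_m$ compatible with $w$ and with the order of divisibility by $\ell$. If $\ell^a$ divides $g$, then $w_t(g)\ge w(g)+ta$ by (1). Now apply \eqref{eq:count}.
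\end{proof}

\subsection{The induced derivations}

We set
\[
b\coloneqq\max_{0\ne\prt\in V}\bigl(-\wt_w(\prt)\bigr)\in\mbZ.
\]
A form of multiplicity $e$ along $Z$ has a derivative of order $e$ that does not vanish on $Z$. Therefore
\begin{equation}\label{eq:izumi}
w(g)\le b\ord_Z(g)\qquad\text{for every form }g.
\end{equation}
In particular $b\ge1$, and $w(f_j)\le b$ for all $j$ because $D_j$ is smooth.

Each $\prt\in V$ induces a derivation $\bprt$ of $R$, possibly zero, of degree $-1$ and weight $-b$. These derivations commute and are locally nilpotent. They annihilate all elements of weight less than $b$, in particular $R^0$. (For this standard passage to initial forms, and for the slice theorem used below, see \cite{Fre17}.) Let $\rho\ge1$ be the dimension of their span over $\Frac R$. We set
\[
J\coloneqq\{\,j\mid w(f_j)=b\,\}.
\]
Then $\bprt\bar f_j=0$ for $j\notin J$, and $\bprt\bar f_j=(\prt f_j)|_Z\in R^0$ for $j\in J$.

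Let $k$ be the rank of the differentials $df_j$, $j\in J$, at a point of $Z$. It does not depend on the point, since $D_J$ is smooth. The formula for $\bprt\bar f_j$ shows that $k\le\rho$.

\begin{Lem}\label{lem:rho}
The following hold.
\begin{enumerate}
\item $\rho\le n-\dim Z$. If equality holds, then $w=b\ord_Z$.
\item $\rho\le n-1$.
\item $\rho(1-\varepsilon)\le\sum_{j\in J}c_j$. In particular, $J\neq\emptyset$ and $k\ge1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The derivations $\bprt$ annihilate $R^0$, which has dimension $\dim Z+1$. This gives the inequality. If equality holds, an element annihilated by all of them is algebraic over $R^0$, so it has weight $0$. Thus $R$ has no nonzero element of weight strictly between $0$ and $b$. Hence $w\ge b$ on the ideal of $Z$, and $w\ge b\ord_Z$. The reverse inequality is \eqref{eq:izumi}.

(2) If $\rho=n$, then $w=b\ord_p$ for a point $p$. By \eqref{eq:ci} and \eqref{eq:B}, we have $\beta(\ord_p)\ge n(\eta-\varepsilon)>0$, a contradiction.

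(3) Choose $\prt_1,\dots,\prt_\rho\in V$ with $\bprt_1,\dots,\bprt_\rho$ independent over $\Frac R$. Put $v_0=w$ and $\sigma=b-t$. We define $v_i$ inductively as the flow of $v_{i-1}$ along $\prt_i$ to level $\sigma$, after checking that $\wt_{v_{i-1}}(\prt_i)\le-b$.

The derivations $\bprt_1,\dots,\bprt_{i-1}$ define an action of $\mbG_a^{i-1}$ on $Y$ whose general orbits have dimension $i-1$. As the group is unipotent, its ring of invariants has transcendence degree $n+2-i$. So $\bprt_i$ does not annihilate this ring. Take a form $g$ such that $\bar g$ is invariant and $\bprt_i\bar g\neq0$. For every nonconstant monomial $\prt^\alpha$ in $\prt_1,\dots,\prt_{i-1}$, we have $w(\prt^\alpha g)\ge w(g)-|\alpha|b+1$. Hence $v_{i-1}(g)=w(g)$, while $v_{i-1}(\prt_ig)\le w(\prt_ig)=w(g)-b$. This is the required bound.

By Proposition~\ref{prop:flow}, each step lowers $A-\varepsilon E$ by at least $(1-\varepsilon)t$. We also have $v_\rho(g)\ge\min\{w(g),\sigma\}$ for all $g\in P$. Thus $\mu(v_\rho)\ge0$, the value of $f_j$ drops by at most $t$ for $j\in J$, and it does not drop for $j\notin J$. Therefore
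\[
0\le\beta(v_\rho)\le t\Bigl(\sum_{j\in J}c_j-\rho(1-\varepsilon)\Bigr).\qedhere
\]
\end{proof}

Since $k\le n-1$, the scheme $D_J$ has positive dimension along $Z$. By Lemma~\ref{lem:clean}, we may renumber so that $1,\dots,k\in J$ and $f_1,\dots,f_k$ form a basis of the span of the $f_j$, $j\in J$. Their differentials are independent at every point of $Z$. Each $f_j$ with $j\in J$ is a linear combination of the basis elements of degree $d_j$.

\subsection{Two consequences of optimality}

The first consequence forces the derivations $\bprt$ to vanish along certain divisors.

\begin{Prop}\label{prop:vanish}
Let $G\subset Y$ be a $\mbT$-invariant prime divisor such that $\ord_G\bar\ell\ge1$ for some linear form $\ell$ with $w(\ell)=0$. Let $\prt\in V$ and $\kappa\in\mbZ_{\ge0}$ satisfy $\ord_G(\bprt\bar f_j)\ge\kappa$ for all $j\in J$. Then $\ord_G(\bprt h)\ge\kappa$ for all $h\in R$.
\end{Prop}

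\begin{proof}
Otherwise there is a form $g$ with $\ord_G(\bprt\bar g)\le\kappa-1$. Let $w_t$ be as in Lemma~\ref{lem:twist}. Then
\[
-\wt_{w_t}(\prt)\ge w_t(g)-w_t(\prt g)\ge b-t(\kappa-1).
\]
Let $v$ be the flow of $w_t$ along $\prt$ to level $\sigma=b-t\kappa$, and put $\lambda=-\wt_{w_t}(\prt)-\sigma\ge t$. By Lemma~\ref{lem:twist} and Proposition~\ref{prop:flow},
\[
A(v)=A(w)+t-\lambda,\qquad E(v)\ge E(w)+t-\lambda.
\]

We claim that $v(f_j)\ge w(f_j)$ for all $j$. For $j\notin J$, this holds because $v(f_j)\ge\min\{w(f_j),\sigma\}$ and $\sigma>w(f_j)$. Let $j\in J$. We have $w_t(\prt f_j)\ge t\kappa$: this follows from the hypothesis if $w(\prt f_j)=0$, and from the smallness of $t$ otherwise. Hence $w_t(\prt f_j)+\sigma\ge b$. The higher derivatives contribute at least $2\sigma>b$. The claim is proved.

It follows that
\[
0\le\beta(v)\le(1-\varepsilon)(t-\lambda)-\tau\mu(v).
\]
Since $\mu(v)\ge0$, we obtain $\mu(v)=\beta(v)=0$. Moreover $v\ge\min\{w_t,\sigma\}$ on $P$, so $v$ is positive on $\ell$ and on the ideal of $Z$. Thus $v^\flat$ is a nontrivial divisorial valuation computing $\delta$, with center in $Z\cap(\ell=0)\subsetneq Z$. This contradicts the choice of $w$.
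\end{proof}

The second consequence forbids a product decomposition of $Y$.

\begin{Prop}\label{prop:nosplit}
Let $1\le l\le k$, suppose that $f_1,\dots,f_l$ have the same degree $d$, and let $W$ be their span. Then there are no commuting derivations $\zeta_1,\dots,\zeta_l$ of $R$, of degree $-d$ and weight $-b$, such that $\zeta_a\bar f_j=\delta_{aj}$ for $1\le a\le l$ and $1\le j\le k$.
\end{Prop}

\begin{proof}
Suppose that they exist. They are locally nilpotent because they lower the degree. By the slice theorem, $R=B[\bar f_1,\dots,\bar f_l]$ is a polynomial ring over $B\coloneqq\bigcap_a\ker\zeta_a$. The ring $B$ is bigraded and finitely generated. It contains $R^0$ and all $\bar f_j$ with $f_j\notin W$.

We lower the weights of $f_1,\dots,f_l$ by a Gr\"obner argument, as in \cite{LX18}. Choose forms $g_1,\dots,g_M$ whose initial forms generate $B$, and consider
\[
\varphi\colon\mbC[T_1,\dots,T_l,U_1,\dots,U_M]\to P,\qquad T_a\mapsto f_a,\quad U_i\mapsto g_i.
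\]
Give $T_a$ the weight $b$ and $U_i$ the weight $w(g_i)$. Then $\varphi$ is surjective and induces the filtration of $w$. The initial ideal of $\ker\varphi$ is the ideal of relations of $R$. It is generated by finitely many polynomials in the $U_i$ alone, each of which is the initial form of an element of $\ker\varphi$.

Now change the weight of each $T_a$ to $b-t$. These finitely many initial forms are unchanged. So the graded ring of the new quotient filtration on $P$ is a quotient of $R$. It has the Hilbert function of $P$, and hence equals $R$. As $R$ is a domain, the new filtration is given by a homogeneous valuation $v$. By \eqref{eq:count},
\[
E(v)=E(w)-\frac{lt}{d}.
\]
For each fixed form $g$, we have $v(g)\ge w(g)-O(t)$, and $v(g)\ge w(g)$ if $\bar g\in B$. Hence $\mu(v)\ge0$ and $v(f_j)\ge w(f_j)$ for $f_j\notin W$. For $f_j\in W$, we have $w(f_j)=b$ and $v(f_j)\ge b-t$.

To bound $A(v)$, complete $f_1,\dots,f_l$ to a frame $u_0,\dots,u_n$ by some of the $g_i$. This is a frame for both $w$ and $v$. Let $h=\det(\prt u_i/\prt x_j)\in P$. Then $A(w)=\sum w(u_i)-w(h)$, and likewise for $v$. On $\mcY$ we have
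\[
d\tilde u_0\wedge\dots\wedge d\tilde u_n\wedge dz=\tilde h\,\omega.
\]
By Lemma~\ref{lem:normal} and adjunction, $\operatorname{div}(\bar h)$ is the divisor of $d\bar u_0\wedge\dots\wedge d\bar u_n$ on $Y=\Spec B\times\mbA^l$. This divisor misses the generic fiber of $Y\to\Spec B$, so $\bar h\in B$. Thus $v(h)\ge w(h)$ and $A(v)\le A(w)-lt$.

Since $W$ is a flat, \eqref{eq:A} gives
\[
\beta(v)\le t\Bigl(-l+\sum_{f_j\in W}c_j+\frac{\varepsilon l}{d}\Bigr)\le\frac{tl}{d}(\varepsilon-\eta)<0.
\]
This contradicts \eqref{eq:beta}.
\end{proof}

\subsection{Case: $\rho=k$}

\begin{Prop}\label{prop:rhok}
We have $\rho>k$.
\end{Prop}

\begin{proof}
Suppose that $\rho=k$. Renumber so that $f_1,\dots,f_l$ are the basis elements of least degree $d$. In the span of the $\bprt$ over $\Frac R$, there are unique derivations $\zeta_1,\dots,\zeta_k$ with $\zeta_a\bar f_j=\delta_{aj}$ for $1\le a,j\le k$.

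Given $q\in Z$, choose $\prt_1,\dots,\prt_k\in V$ such that the matrix $(\prt_if_j)_{1\le i,j\le k}$ is invertible at $q$. Inverting it on $Z$, we get
\begin{equation}\label{eq:zeta}
\zeta_a=\sum_{i=1}^k\phi_{ai}\bprt_i,
\end{equation}
where $\phi_{ai}\in\Frac R^0$ is homogeneous of degree $1-d_a$ and has a denominator that does not vanish at $q$. In particular, the $\zeta_a$ commute, and $\zeta_a$ has degree $-d_a$ and weight $-b$. By Proposition~\ref{prop:nosplit}, there are $a\le l$ and a bihomogeneous $h\in R$ with $\zeta_ah\notin R$. Since $R$ is normal, $\zeta_ah$ has a pole along a prime divisor $G\subset Y$. This divisor is $\mbT$-invariant.

Now choose $q$ in the center on $Z$ of the restriction of $\ord_G$ to $\mbC(Z)$. Then $\ord_G\ge0$ on $\mcO_{Z,q}$. Take a linear form $\ell$ with $\ell(q)\ne0$, and put
\[
e=\ord_G\bar\ell\ge0,\qquad\kappa=(d-1)e.
\]
Since $\bar\ell^{\,d-1}\phi_{ai}\in\mcO_{Z,q}$, we have $\ord_G\phi_{ai}\ge-\kappa$. By \eqref{eq:zeta}, some $i$ satisfies $\ord_G(\bprt_ih)<\kappa$. In particular $\kappa\ge1$, so $e\ge1$. On the other hand, for $j\in J$ we have $\bprt_i\bar f_j/\bar\ell^{\,d_j-1}\in\mcO_{Z,q}$. Hence
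\[
\ord_G(\bprt_i\bar f_j)\ge(d_j-1)e\ge\kappa.
\]
This contradicts Proposition~\ref{prop:vanish}.
\end{proof}

\subsection{Case: $\rho>k$ and $\dim Z\le1$}

\begin{Prop}\label{prop:dimZ}
We have $\dim Z\ge2$.
\end{Prop}

\begin{proof}
The inclusion $R^0\subset R$ defines a dominant $\mbT$-invariant rational map $\pi\colon Y\dashrightarrow Z$. Let $y\in Y$ be general and put $p=\pi(y)$. The map $V\to T_yY$, $\prt\mapsto\bprt(y)$, has rank $\rho$. The map $\prt\mapsto(\prt f_j(p))_{j\in J}$ has rank $k<\rho$. So there is $\prt\in V$ with
\[
\bprt(y)\ne0\qquad\text{and}\qquad\prt f_j(p)=0\quad\text{for all }j\in J.
\]

Suppose that $Z=\{p\}$. Let $v$ be the flow of $w$ along $\prt$ to level $b-t$. For $j\in J$ we have $w(\prt f_j)\ge1$. Hence $v(f_j)=w(f_j)$ for all $j$, and $\mu(v)=0$. Proposition~\ref{prop:flow} gives $\beta(v)\le-(1-\varepsilon)t<0$, a contradiction.

Suppose that $Z$ is a curve. Let $G$ be the closure of a component of $\pi^{-1}(p)$ through $y$. It is a $\mbT$-invariant prime divisor. Choose a linear form $\ell$ that vanishes at $p$ but not on $Z$. Then $\bar\ell$ and all $\bprt\bar f_j$ vanish on $G$. By Proposition~\ref{prop:vanish} with $\kappa=1$, the vector field $\bprt$ vanishes along $G$. This contradicts $\bprt(y)\ne0$.
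\end{proof}

\subsection{Case: $\rho>k$ and $\dim Z\ge2$}\label{sec:last}

\begin{Prop}\label{prop:larger}
We have $r>4(n+1)/(n+3)$.
\end{Prop}

\begin{proof}
For each $d$, let $k_d$ be the number of forms of degree $d$ among $f_1,\dots,f_k$. Let $C_d$ be the sum of the $c_j$ with $j\in J$ and $d_j=d$. By \eqref{eq:A}, we have $C_d\le k_d(1-\eta/d)$. Hence
\[
C_d-k_d(1-\eta)\le\frac{\eta(d-1)}{d-\eta}\,C_d\le\frac{\eta}{4-2\eta}\,dC_d,
\]
where the last step follows from $(d-2)(d-2+\eta)\ge0$. We also have $\sum_ddC_d\le\sum_jc_jd_j=(n+1)(1-\eta)$. Since $\rho\ge k+1$ and $\varepsilon<\eta$, Lemma~\ref{lem:rho}(3) yields
\[
1-\eta<\sum_d\bigl(C_d-k_d(1-\eta)\bigr)\le\frac{(n+1)\eta(1-\eta)}{4-2\eta}.
\]
Thus $\eta>4/(n+3)$.
\end{proof}

\begin{Prop}\label{prop:largen}
We have $n\ge6$.
\end{Prop}

\begin{proof}
Suppose that $n\le5$.

Assume first that $k=1$. Then $J=\{1\}$ and $\rho\ge2$. Lemma~\ref{lem:rho}(3) gives $c_1>2(1-\eta)$, whereas $c_1d_1\le6(1-\eta)$. So $d_1\le2$. The value $d_1=1$ is excluded by \eqref{eq:A}, and thus $f_1$ is a quadric. Choose $\prt\in V$ such that the linear form $\ell=\prt f_1$ does not vanish on $Z$. Then $\bprt\bar f_1=\bar\ell$. Apply Proposition~\ref{prop:vanish} to each component $G$ of $(\bar\ell=0)$, with $\kappa=\ord_G\bar\ell$. As $R$ is normal, we find that $\zeta=\bprt/\bar\ell$ is a derivation of $R$. It has degree $-2$ and weight $-b$, and $\zeta\bar f_1=1$. This contradicts Proposition~\ref{prop:nosplit}.

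Assume now that $k\ge2$. Then $3\le\rho\le n-\dim Z\le3$. So $n=5$, $k=2$ and $\dim Z=2$, and $w=b\ord_Z$ by Lemma~\ref{lem:rho}(1). In particular, $J$ consists of all $j$ with $Z\subset D_j$. The surface $Z$ is a prime divisor on the smooth complete intersection threefold $D_1\cap D_2$. By the Lefschetz theorem, it is a complete intersection of type $(d_1,d_2,e)$ for some $e\ge1$. By \eqref{eq:A}, we have $\sum_{j\in J}c_j\le2-\eta/d_1-\eta/d_2$. Hence \eqref{eq:ci} gives
\[
\beta(\ord_Z)=3-\sum_{j\in J}c_j-\varepsilon\Bigl(\frac1{d_1}+\frac1{d_2}+\frac1e\Bigr)\ge1-\frac{\varepsilon}{e}>0,
\]
a contradiction.
\end{proof}

Propositions~\ref{prop:larger} and \ref{prop:largen} together contradict \eqref{eq:range}. This proves Theorem~\ref{thm:ss}.

\begin{Rem}
In any dimension, the argument shows that a counterexample to Conjecture~\ref{conj:main} has $\rho>k$ and $\dim Z\ge2$. We have not excluded this case outside the range \eqref{eq:range}.
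\end{Rem}

\section{Proof of K-polystability}\label{sec:ps}

In this section, $(\mbP^n,\Delta)$ is a log Fano pair with clean boundary that satisfies \eqref{eq:range}.

\begin{Lem}\label{lem:linear}
Suppose that all the inequalities \eqref{eq:A} and \eqref{eq:B} hold strictly. Let $F$ be a prime divisor over $\mbP^n$ with $A_\Delta(F)=rS(F)$. Then, in suitable coordinates, $F$ is induced by a diagonal $\mbG_m$-action with weights $a_0,\dots,a_n$, not all zero, such that $\sum a_i=0$ and every monomial of every $f_j$ has nonnegative weight.
\end{Lem}

\begin{proof}
The hypotheses of Theorem~\ref{thm:ss} hold for all rational coefficient vectors $c'$ near $c$. So the affine function
\[
c'\mapsto A_{\mbP^n}(F)-\sum_jc'_j\ord_Ff_j-\Bigl(n+1-\sum_jc'_jd_j\Bigr)S(F)
\]
is nonnegative near $c$ and vanishes at $c$. It therefore vanishes identically:
\[
A_{\mbP^n}(F)=(n+1)S(F),\qquad\ord_Ff_j=d_jS(F).
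\]
Since $\mbP^n$ is K-polystable, the first equality and Theorem~\ref{thm:valuative} show that $\ord_F$ is monomial in some homogeneous coordinates. The mean of its weights is $S(F)$. Subtract this mean from each weight and clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:necessary} together with Theorem~\ref{thm:ss}.

For (2), we first show that no weights as in Lemma~\ref{lem:linear} exist. If some $d_j\ge3$, this holds because a smooth hypersurface of degree at least $3$ is GIT stable \cite[Chapter~4]{MFK94}. Suppose that $f_1,f_2$ are quadrics, with symmetric matrices $Q_1,Q_2$. Since $D_1\cap D_2$ is a smooth complete intersection, $\det(\lambda Q_1+Q_2)$ has $n+1$ distinct roots \cite{Rei72}. If such weights existed, the weight zero parts $Q'_1,Q'_2$ would give the same determinant, and they would be fixed by the $\mbG_m$-action. But $Q'_1,Q'_2$ are simultaneously diagonalizable with distinct ratios, so their common stabilizer is finite. This is a contradiction.

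If all the inequalities are strict, the pair is therefore K-stable by (1), Lemma~\ref{lem:linear} and Theorem~\ref{thm:valuative}. Conversely, suppose that the pair is K-polystable. Its automorphism group is finite, by the two arguments just given. Hence it is K-stable, and the inequalities are strict by Lemma~\ref{lem:necessary}.
\end{proof}

\begin{Lem}\label{lem:snc}
Suppose that $\Delta$ has simple normal crossings. Then \eqref{eq:T} is equivalent to the set of all inequalities \eqref{eq:A} and \eqref{eq:B}. The same is true for the strict versions.
\end{Lem}

\begin{proof}
Condition \eqref{eq:T} says that $c_j\le1-\eta/d_j$, which is \eqref{eq:A} for $\dim W=1$. A flat $W$ contains exactly $\dim W$ of the $f_j$, so the other cases of \eqref{eq:A} follow by summation.

Suppose that $a$ hyperplane components pass through $p$, with total coefficient $H$. Then $H\le a(1-\eta)$. If $a=n$, no other component passes through $p$, and \eqref{eq:B} holds. If $a\le n-1$, then
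\[
\sum_{D_j\ni p}c_j\le H+\frac{(n+1)(1-\eta)-H}{2}\le\frac{n+1+a}{2}(1-\eta)\le n(1-\eta).
\]
Equality in \eqref{eq:B} requires $a\ge n-1\ge1$ and $H=a(1-\eta)$. This is impossible if \eqref{eq:T} is strict.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:snc}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:snc}, it remains to decide K-polystability when $f_1$ is a quadric and all other $f_j$ are linear.

Suppose that the pair is K-polystable and that equality holds in \eqref{eq:T} for some $j$. Then $\ord_{D_j}$ is induced by a $\mbG_m$-action preserving $\Delta$. So $D_j$ is a hyperplane and the action has weights $(1,0,\dots,0)$. Such an action preserves no smooth quadric, as $n\ge2$. This is a contradiction.

Conversely, let \eqref{eq:T} be strict, and let $F$ and $a_i$ be as in Lemma~\ref{lem:linear}. Let $e_0,\dots,e_n$ be the basis of $U=\mbC^{n+1}$ dual to the coordinates. Let $U_{\le a}$ be the span of the $e_i$ with $a_i\le a$, and define $U_{<a}$ similarly. The form $f_1$ pairs $e_i$ and $e_{i'}$ nontrivially only if $a_i+a_{i'}\ge0$. Since it is nondegenerate and $\sum a_i=0$, the weights are symmetric about $0$, and $U_{\le a}^\perp=U_{<-a}$.

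The nonzero isotropic space $U_{<0}$ lies in $M\coloneqq\bigcap_{j\ne1}\ker f_j$. By the normal crossing hypothesis, $f_1|_M$ is nondegenerate. So there is a one-parameter subgroup of the orthogonal group of $M$ whose negative weight spaces split the isotropic flag $(U_{\le a})_{a<0}$, with the given weights. Extend it trivially to $M^\perp$. It fixes every $f_j$ and defines the same weighted flag on $U$. Hence it induces $F$. By Theorem~\ref{thm:valuative}, the pair is K-polystable.
\end{proof}

\section{Table}\label{sec:table}

Table~\ref{table:examples} records the outcome of Theorem~\ref{thm:main} for some clean boundaries. In each row, $(\mbP^n,\Delta)$ is assumed to be log Fano. The first component listed has coefficient $c_1$, and every other component has coefficient $c_2$. Inequalities that follow from the others, or from the log Fano condition, are omitted. In every row but the first, the pair is K-stable exactly when the displayed inequalities are strict.

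\begingroup
\renewcommand{\arraystretch}{1.25}
\begin{table}[htb]
\caption{K-semistability of some hypersurface arrangements}
\label{table:examples}
\centering
\small
\begin{tabular}{cll}
\toprule
$n$ & Components of $\Delta$ & K-semistable if and only if\\
\midrule
2 & conic, $m\ge2$ lines through a point on it & $4c_1-mc_2\le3$, \ $mc_2\le c_1$\\
2 & conic, cubic & $4c_1-3c_2\le3$\\
2 & cubic, $m\ge3$ lines through a point on it & $mc_2\le3c_1$\\
2 & cubic, $m\ge3$ lines through a point off it & $mc_2\le6c_1$\\
3 & quadric, cubic & $6c_1-3c_2\le4$, \ $9c_2-2c_1\le8$\\
3 & cubic, $m\ge2$ planes through a line & $9c_1-mc_2\le8$, \ $mc_2\le3c_1$\\
4 & quadric, cubic & $8c_1-3c_2\le5$, \ $6c_2-c_1\le5$\\
5 & two cubics & $5c_1-c_2\le4$, \ $5c_2-c_1\le4$\\
\bottomrule
\end{tabular}
\end{table}
\endgroup

\end{document}
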